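# Colour-preserving automorphisms of Cayley graphs of groups with no element of order four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected Cayley graph is *CCA* if every automorphism that preserves its natural edge-colouring is affine. Dobson, Hujdurović, Kutnar and Morris determined the non-CCA graphs of odd square-free order. Morgan, Morris and Verret extended this to groups with cyclic Sylow subgroups and order not divisible by four. We remove the Sylow hypothesis, and characterise the non-CCA Cayley graphs of every finite group with no element of order four. We deduce a group-theoretic characterisation of all non-CCA groups of order not divisible by four, and in particular of odd order. We also find the largest section-closed class of groups of odd order, and the exact set of odd orders, for which the product decomposition of Dobson et al. holds.

## 1. Introduction

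All groups are finite, and $e$ denotes the identity. Let $S$ be an inverse-closed generating set of $G$. The graph $\Gamma=\mathrm{Cay}(G,S)$ has an edge $\{x,xs\}$ of colour $\{s,s^{-1}\}$ for each $x\in G$ and $s\in S$. We allow $e\in S$ and ignore loops.

A permutation $\varphi$ of $G$ *preserves the colour $s$* if $\varphi(xs)\in\{\varphi(x)s^{\pm1}\}$ for all $x$. The permutations preserving every colour in $S$ form a group $\mathrm{Aut}_c(\Gamma)$. We identify $G$ with its group of left translations. A permutation is *affine* if it is a group automorphism followed by a translation, or equivalently if it normalises $G$. The graph $\Gamma$ is *CCA* if $G\trianglelefteq \mathrm{Aut}_c(\Gamma)$. The group $G$ is *CCA* if all its connected Cayley graphs are.

Let $F_{21}$ be the nonabelian group of order 21. A *Heawood set* in $F_{21}$ consists of the four nonidentity elements of two distinct subgroups of order 3. The group $\mathrm{Aut}(F_{21})\cong \mathrm{AGL}_1(7)$ is sharply 2-transitive on the seven subgroups of order 3. So $F_{21}$ permutes the 21 Heawood sets regularly by conjugation, and each has a stabiliser of order 2 in $\mathrm{Aut}(F_{21})$. The resulting Cayley graph $\Lambda$ is the line graph of the Heawood graph [8], and $\mathrm{Aut}_c(\Lambda)\cong\mathrm{PSL}_2(7)$ [2, §2].

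Following [6], a *semi-wreathed group* is a group $(Y_1\oplus\dots\oplus Y_m)\rtimes\langle g\rangle$ with $m\ge2$, where the direct sum is a nontrivial elementary abelian group of odd order, and $\langle g\rangle$ acts faithfully on it and permutes the summands transitively. An example is $\mathbb Z_p\wr\mathbb Z_m$ for an odd prime $p$.

### Previous results

* Hujdurović, Kutnar, D. W. Morris and J. Morris [6, Theorem 6.8] proved that a non-CCA group of odd order has a section that is semi-wreathed or isomorphic to $F_{21}$.
* Dobson, Hujdurović, Kutnar and J. Morris [2] proved that, for $|G|$ odd and square-free, $\Gamma$ is non-CCA exactly when $G=F_{21}\times H$ and $\Gamma$ is the Cartesian product of $\Lambda$ with a CCA graph on $H$.
* Morgan, J. Morris and Verret [8] characterised the non-CCA graphs when $4\nmid|G|$ and all Sylow subgroups of $G$ are cyclic. To my knowledge this is the strongest previous extension of [2].
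* The same authors [9] proved that a simple group is CCA exactly when it has no element of order four.
* Alimirzaei and D. W. Morris [1] determined the CCA Cayley graphs of abelian groups. D. W. Morris [10] proved that in a CCA graph of odd order even the colour-*permuting* automorphisms are affine. Further non-CCA groups are constructed in [3].

### New results

Call a group *tame* if none of its composition factors has an element of order 4. Call $(G,S)$ *admissible* if $G$ is tame and no element of $S$ has order divisible by 4. If $G$ has no element of order 4, then every $(G,S)$ is admissible. All solvable groups are tame.

Write $s=s_os_2$, where $s_o$ and $s_2$ are the powers of $s$ forming its odd part and its 2-part. For an admissible pair, $s_2^2=e$ for all $s\in S$.

**Definition.** For an admissible pair, $\mathrm{Cay}(G,S)$ is of *Heawood type of rank $k\ge1$* if
$$G=(F_1\times\dots\times F_k)\rtimes H,\qquad F_i\cong F_{21},$$
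and there are Heawood sets $\Sigma_i\subset F_i$, permuted among themselves by conjugation by $H$, such that every $s\in S\setminus H$ has $s_2\in H$ and $s_o\in\bigcup_i\Sigma_i$. Its *standard group*, isomorphic to $\mathrm{PSL}_2(7)^k$, consists of the maps
$$f_1\cdots f_kh\mapsto\varphi_1(f_1)\cdots\varphi_k(f_k)h,\qquad \varphi_i\in\mathrm{Aut}_c(\mathrm{Cay}(F_i,\Sigma_i)).$$

**Theorem 1.** *Let $(G,S)$ be admissible. Then $\Gamma=\mathrm{Cay}(G,S)$ is non-CCA if and only if at least one of the following holds.*

**(I)** *There are $N\trianglelefteq G$ and $H\le G$ with $G=NH$, and $\tau\in\mathrm{Aut}(N)$, such that:*

* *$\tau$ fixes $N\cap H$ pointwise;*
* *every $s\in S\setminus H$ has $s_2\in H$ and $s_o\in N$, and $\tau$ fixes or inverts each $H$-conjugate of $s_o$;*
* *$\tau$ fails to commute with conjugation by some element of $H$.*

**(II)** *For some $L\trianglelefteq G$, the graph $\mathrm{Cay}(G/L,SL/L)$ is of Heawood type, and every element of its standard group is induced by an element of $\mathrm{Aut}_c(\Gamma)$ that permutes the cosets of $L$.*

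*Moreover, every nonabelian composition factor of $\mathrm{Aut}_c(\Gamma)$ is a composition factor of $G$ or is isomorphic to $\mathrm{PSL}_2(7)$.*

When $4\nmid |G|$, this leads to a criterion that does not mention generating sets.

**Theorem 2.** *A group $G$ of order not divisible by 4 is non-CCA if and only if it has one of the following structures.*

**(a)** *$G=NH$, where $N\trianglelefteq G$ has odd order and $H\le G$, and there is an elementary abelian 2-group $Q\le\mathrm{Aut}(N)$ that fixes $N\cap H$ pointwise and is normalised, but not centralised, by the automorphisms induced by $H$.*

**(b)** *There is a group $B\ge G$ with normal subgroups $O\le E$ such that $|O|$ is odd, $O\le G$, $E/O\cong\mathrm{PSL}_2(7)^k$ for some $k\ge1$, and $G/O$ is the normaliser in $B/O$ of a Sylow 7-subgroup of $E/O$.*

*More precisely, in case (a) let $J$ be the set of elements of $N$ that each element of $Q$ fixes or inverts. In case (b) let $P$ be any Sylow 2-subgroup of $E$. Put*
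$$S_a=H\cup\{s\in G: s_2\in H,\ s_o\in J\},\qquad S_b=\{s\in G: Ps\subseteq sP\cup s^{-1}P\}.$$
*Each such set is inverse-closed and generates $G$. A connected graph $\mathrm{Cay}(G,S)$ is non-CCA if and only if $S$ is contained in one of these sets.*

The next theorem contains the main theorem of [2] and covers all groups treated in [8]. It also strengthens the $F_{21}$ alternative of [6, Theorem 6.8] from a section to a direct factor.

**Theorem 3.** *Suppose $4\nmid|G|$ and $G$ has no semi-wreathed section. Then a connected graph $\Gamma=\mathrm{Cay}(G,S)$ is non-CCA if and only if it is of Heawood type of rank 1. The group $G$ is non-CCA if and only if it has a normal subgroup isomorphic to $F_{21}$.*

*If moreover $|G|$ is odd, then for some $k\ge0$*
$$G=F_{21}^{\,k}\times G_0,\qquad \Gamma=\Lambda^{\square k}\,\square\,\Gamma_0,\qquad \mathrm{Aut}_c(\Gamma)=\mathrm{PSL}_2(7)^k\times\mathrm{Aut}_c(\Gamma_0),$$
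*where $\Gamma_0=\mathrm{Cay}(G_0,S\cap G_0)$ is CCA. The graph $\Gamma$ is non-CCA exactly when $k\ge1$.*

A semi-wreathed group contains some $\mathbb Z_p^2$, and contains some $\mathbb Z_p^3$ if its order is odd. So Theorem 3 also applies to all groups of odd cube-free order, and to all groups of odd order with metacyclic Sylow subgroups. Its hypothesis is optimal in the following sense.

**Corollary 4.** *Every semi-wreathed group is non-CCA and has no normal subgroup $F_{21}$. For $n$ not divisible by 4, the following are equivalent:*

1. *every connected non-CCA Cayley graph of order $n$ is of Heawood type of rank 1 (for odd $n$, has the product form in Theorem 3);*
2. *$n$ is not divisible by $p^qq$ for any primes $p,q$, equal or not.*

By [10], for odd order these results also describe the graphs that have a non-affine colour-permuting automorphism.

**Sources of ideas.** The construction in (I) is essentially [6, Proposition 3.3 and Remark 3.4]. The new content of Theorem 1 is that (I) and (II) are exhaustive. The reduction to $\mathrm{PSL}_2(r)$ with $r$ a Mersenne prime goes back to [6]. The exclusion of $r>7$ by a local argument appears in [8], Guralnick's theorem is used in [9], and the Schur multiplier is used in [2]. Our proofs depend on the classification of finite simple groups through Guralnick's theorem.

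## 2. Preliminaries

We use standard facts on coprime action, transfer and the Frattini argument (see [4, 7]), and the Feit–Thompson theorem. We also need the following case of Guralnick's theorem.

**Theorem G** ([5, Theorem 1]). *Let $F$ be a proper subgroup of index $2^m$ in a nonabelian simple group $T$. Then $m\ge3$, and either $(T,F)\cong(\mathrm{Alt}(2^m),\mathrm{Alt}(2^m-1))$, or $T\cong\mathrm{PSL}_2(r)$ with $r=2^m-1$ prime and $F$ is the normaliser of a Sylow $r$-subgroup.*

For a Mersenne prime $r\ge7$, the following facts about $\mathrm{PSL}_2(r)$ are classical.

* A Sylow $r$-normaliser has odd order $r(r-1)/2$ and is self-normalising.
* The Sylow 2-subgroups are dihedral of order $r+1$ and self-normalising. They are the centralisers of the involutions.
* The outer automorphism group and the Schur multiplier have order 2.
* If $r=7$, each Klein four-subgroup has normaliser $\mathrm{Sym}(4)$.

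Write $A=\mathrm{Aut}_c(\Gamma)$, and write $X_v$ for the stabiliser of a vertex $v$ in a permutation group $X$.

**(F1)** An element of $A$ of odd order that fixes a vertex fixes its neighbours, and so is trivial. Thus $A_e$ is a 2-group [6, Lemma 6.3]. If $G\le B\le A$, then $B=GB_e$, $G\cap B_e=1$, and $|B:G|$ is a power of 2.

**(F2)** For $s\in S$, each element of $A_e$ preserves the monochromatic cycle $\langle s\rangle$, and acts on it as the identity or as inversion.

**(F3)** Let $G\le B\le\mathrm{Sym}(G)$ and $P=B_e$. Then $B$ preserves the colour $s$ if and only if $Ps\subseteq sP\cup s^{-1}P$. Indeed, the inclusion says that $p(s)=s^{\pm1}$ for every $p\in P$. For $\varphi\in B$ and $x\in G$ we have $\varphi\circ x=\varphi(x)\circ p$ with $p\in P$, so $\varphi(xs)=\varphi(x)p(s)$.

**(F4)** If $L\trianglelefteq G$ and $B\le A$ permutes the cosets of $L$, then $B$ induces colour-preserving automorphisms of $\mathrm{Cay}(G/L,SL/L)$. Admissibility passes to this quotient.

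**Lemma 2.1** (compare [6, Remark 3.4]). *Let $G=NH$ with $N\trianglelefteq G$ and $H\le G$. Let $\psi$ be a permutation of $N$ with $\psi(nc)=\psi(n)c$ for all $n\in N$ and $c\in N\cap H$. Suppose that every $s\in S\setminus H$ has $s_2\in H$, $s_2^2=e$ and $s_o\in N$, and that $\psi$ preserves the colour of every $H$-conjugate of $s_o$. Then*
$$\tilde\psi(nh)=\psi(n)h$$
*defines an element of $A$. If $\psi\in\mathrm{Aut}(N)$, then $\tilde\psi$ is affine if and only if $\psi$ commutes with conjugation by every element of $H$.*

*Proof.* The condition on $N\cap H$ makes $\tilde\psi$ well defined. It is surjective, hence bijective, and it preserves all colours in $H$. For $s\in S\setminus H$,
$$\tilde\psi(nhs)=\psi(n\cdot hs_oh^{-1})\,hs_2=\psi(n)\,h\,s_o^{\pm1}s_2=\tilde\psi(nh)\,s^{\pm1}.$$
If $\psi\in\mathrm{Aut}(N)$, then $\tilde\psi$ fixes $e$, so it is affine exactly when it is a homomorphism. Since $nhn'h'=n(hn'h^{-1})hh'$, this holds exactly when $\psi(hn'h^{-1})=h\psi(n')h^{-1}$ for all $h\in H$ and $n'\in N$. ∎

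**Corollary 2.2.** *For an admissible pair, each of (I) and (II) implies that $\Gamma$ is non-CCA. Every graph of Heawood type is non-CCA.*

*Proof.* For (I), apply Lemma 2.1 to $\tau$.

For a graph of Heawood type, Lemma 2.1 shows that the standard group $U$ preserves colours. The subgroup $U\cap G=F_1\times\dots\times F_k$ is not normal in $U$, so $U$ does not normalise $G$.

An affine map that permutes the cosets of $L\trianglelefteq G$ induces an affine map of $G/L$. Hence (II) also provides a non-affine element of $A$. ∎

## 3. Normal subgroups, and the tame case

Throughout Sections 3 and 4, $(G,S)$ is admissible and $G\le B\le A$.

**Lemma 3.1.** *Let $W\trianglelefteq B$, and put*
$$Q=W_e,\quad H=N_G(Q),\quad I=\{s_o:s\in S\setminus H\},\quad N=\langle hth^{-1}:h\in H,\ t\in I\rangle .$$

1. *$H$ is the set of vertices fixed by $Q$, and $s_2\in H$ for all $s\in S$. Also $N\trianglelefteq G$ and $G=NH$. If $Q\ne1$, then $N\neq1$.*
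2. *Each $t\in I$ lies in $W$ and normalises $Q_t$, which has index 2 in $Q$.*
3. *$NQ$ is a normal subgroup of $B$ contained in $W$.*
4. *If $Q$ is abelian, then $N\trianglelefteq B$.*

*Proof.* Since $W_g=gQg^{-1}$, the group $Q$ fixes the vertex $g$ exactly when $g$ normalises $Q$. By (F2), $Q$ fixes $s_2=s_2^{-1}$ for each $s\in S$. Therefore $I\cap H=\emptyset$ and $G=\langle H,I\rangle$. Both $H$ and $I$ normalise $N$, so $N\trianglelefteq G$ and $G=NH$. If $Q\ne1$, then $H\ne G$. This proves (1).

Let $P=B_e$ and $t\in I$. By (F2), the setwise stabiliser in $B$ of the vertex set $\langle t\rangle$ is $X=\langle t\rangle P$. The kernel of its action on this set is $P_t$, and $X/P_t$ is dihedral of order $2|t|$. Since $t\notin H$, some element of $Q$ induces a reflection. As $|t|$ is odd, a reflection normally generates $X/P_t$. Thus any normal subgroup $Y$ of $X$ containing $Q$ satisfies $YP_t=X$, so $X/Y$ is a 2-group. Hence
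$$\text{every normal subgroup of $X$ that contains $Q$ contains $t$.}\tag{$*$}$$

Let $W^+$ be the subgroup generated by all vertex stabilisers of $W$. It is normal in $B$. Applying $(*)$ to $W^+\cap X$ gives $t\in W^+\le W$. Also $Q_t=W\cap P_t$ is normal in $X$ and has index 2 in $Q$. This proves (2), and shows that $N\le W^+$.

By Dedekind's law, $\langle t\rangle Q=W\cap X$, which is a subgroup. Conjugating by $H$, we get $Q\langle t'\rangle=\langle t'\rangle Q$ for each defining generator $t'$ of $N$. Hence $QN=NQ$ is a subgroup of $W^+$. It is normalised by $NH=G$, so it contains every $gQg^{-1}$. Therefore $NQ=W^+$, which proves (3).

Now suppose $Q$ is abelian. Applying $(*)$ to $C_X(Q_t)$ shows that $t$ centralises $Q_t$. Also $[P_t,t]\le P_t\cap W=Q_t$. By coprime action, $t$ centralises the 2-group $P_t$. Then $\langle t\rangle$ is characteristic in $\langle t\rangle\times P_t$, which has index 2 in $X$. So $P$ normalises $\langle t\rangle$. Since $B=GP$, every $B$-conjugate of $\langle t\rangle$ is a $G$-conjugate, and lies in $N$. Thus $N$ is the normal closure of $I$ in $B$. ∎

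**Proposition 3.2.** *If $B$ is tame and $G$ is not normal in $B$, then (I) holds.*

*Proof.* Let $N_0$ be the largest normal subgroup of $B$ contained in $G$. Its orbits are its cosets. Let $K$ be the kernel of the action of $B$ on these orbits. Then $K\cap G=N_0$ and $K=N_0K_e$.

*Step 1: $K$ does not normalise $G$.* Suppose it does. Then $B\ne GK$. So $\bar B=B/K$ is a colour-preserving group on the admissible quotient graph of $\bar G=G/N_0$, and it has nontrivial vertex stabilisers.

Choose $W\trianglelefteq\bar B$ minimal subject to $W_e\neq1$, and let $W/Y$ be a chief factor of $\bar B$. Then $Y_e=1$, so the 2-group $W_e$ embeds in $W/Y$. By tameness, $W/Y$ has no element of order 4, so $W_e$ is abelian. Lemma 3.1 now gives a nontrivial subgroup $\bar N\le\bar G$ that is normal in $\bar B$ and generated by elements of odd order.

Let $R\trianglelefteq B$ be the preimage of $\bar N$. We have $R\le GK$, and $G$ is normal of 2-power index in $GK$. So all elements of odd order in $R$ lie in $G$. They generate a normal subgroup of $B$, so they lie in $N_0\le K$. Hence $\bar N=R/K$ is a 2-group, a contradiction.

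*Step 2: construction of $\tau$.* By Step 1, some $q\in K_e$ is not affine. Apply Lemma 3.1 to $W=K$, and let $H$ and $I$ be as defined there. Then $I\subseteq K\cap G=N_0$ and $G=N_0H$.

For $p\in K_e$ and $n\in N_0$, the element $pnp^{-1}$ is a translation in $N_0$ that takes $e$ to $p(n)$. So $pnp^{-1}=p(n)$. In particular $\tau=q|_{N_0}$ is an automorphism of $N_0$. Since $q$ fixes $H$ pointwise, $\tau$ fixes $N_0\cap H$ pointwise, and $q(nh)=\tau(n)h$ for all $n\in N_0$ and $h\in H$.

Let $t\in I$ and $h\in H$, and put $p=h^{-1}qh\in K_e$. By (F2),
$$\tau(hth^{-1})=h\,ptp^{-1}\,h^{-1}=h\,p(t)\,h^{-1}=ht^{\pm1}h^{-1}.$$
Finally, $q=\tilde\tau$ is not affine, so by Lemma 2.1 $\tau$ fails to commute with conjugation by some element of $H$. Thus $(N_0,H,\tau)$ satisfies (I). ∎

## 4. The non-tame case, and the proof of Theorem 1

**Lemma 4.1.** *Suppose $U=T_1\times\dots\times T_k\trianglelefteq B$, where $k\geq1$ and $T_i\cong\mathrm{PSL}_2(r)$ for a Mersenne prime $r\ge7$. Suppose that $U_e$ is a Sylow 2-subgroup of $U$, and that $G\cap U=F_1\times\dots\times F_k$ with $F_i$ a Sylow $r$-normaliser in $T_i$. Then $r=7$, and $\Gamma$ is of Heawood type with factors $F_i$, complement $H=N_G(U_e)$ and standard group $U$.*

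*Proof.* Write $D=G\cap U$ and $Q=U_e=Q_1\times\dots\times Q_k$, so that $T_i=F_iQ_i$. Apply Lemma 3.1 to $W=U$. The set $I$ is nonempty. Each $t\in I$ is a nonidentity element of $D$, and normalises the subgroup $Q_t$ of index 2 in $Q$.

Let $t_i\ne e$ be a coordinate of $t$, and let $V$ be the projection of $Q_t$ to $T_i$. Then $|Q_i:V|\le2$, so $V$ is cyclic or dihedral of order at least $(r+1)/2$. The element $t_i$ has odd order and normalises $V$. It does not centralise $V$, because centralisers of involutions are 2-groups. The only cyclic or dihedral 2-group with a nontrivial automorphism of odd order is the Klein four-group. Hence $V$ is a four-group, $r=7$, and $V\ne Q_i$.

It follows that $Q_t$ is the full preimage of $V$ in $Q$, so $Q_t$ projects onto $Q_j$ for all $j\ne i$. The preceding argument then forces $t_j=e$ for $j\neq i$. Thus $t\in N_{F_i}(V)$.

Each $Q_i$ contains exactly two four-groups, $V_i$ and $V_i'$. Their normalisers in $T_i$ are distinct copies of $\mathrm{Sym}(4)$ containing $Q_i$. By Dedekind's law these normalisers are $N_{F_i}(V_i)Q_i$ and $N_{F_i}(V_i')Q_i$. Hence
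$$N_{F_i}(V_i)\text{ and }N_{F_i}(V_i')\text{ are distinct subgroups of order 3.}\tag{$**$}$$
Let $\Sigma_i$ be the corresponding Heawood set. We have shown that $I\subseteq\bigcup_i\Sigma_i$.

Lemma 3.1 gives $G=DH$. Also $D\cap H=1$, since $Q$ is self-normalising in $U$. The group $H$ permutes the triples $(T_i,F_i,Q_i)$, and hence permutes the sets $\Sigma_i$. So $\Gamma$ is of Heawood type.

For $u_i\in T_i$ and $f_i\in F_i$, write $u_if_i=f_i'q_i$ with $f_i'\in F_i$ and $q_i\in Q_i$. Since $Q$ fixes $H$ pointwise, $u_1\cdots u_k$ sends the vertex $f_1\cdots f_kh$ to $f_1'\cdots f_k'h$. Thus $U$ acts coordinatewise. For $a\in\Sigma_i$ we have
$$Q_ia\subseteq\langle a\rangle Q_i\setminus Q_i=aQ_i\cup a^{-1}Q_i.$$
By (F3), $T_i$ preserves the colours of $\mathrm{Cay}(F_i,\Sigma_i)$. Since $\mathrm{Aut}_c(\Lambda)\cong\mathrm{PSL}_2(7)$, the group $U$ is the standard group. ∎

**Proposition 4.2.** *Suppose $B$ has a chief factor $T^k$, where $T$ is nonabelian simple and is not a composition factor of $G$. Then $T\cong\mathrm{PSL}_2(7)$ and (II) holds. Moreover, there are $W\trianglelefteq B$ and $M\trianglelefteq GW$ such that:*

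1. *$W=NW_e$, where $N=G\cap W$ is generated by elements of odd order;*
2. *$M=(G\cap M)M_e$;*
3. *$W/(W\cap M)\cong\mathrm{PSL}_2(7)^k$, and the image of $N$ in this group is a Sylow 7-normaliser.*

*Proof.* Let $C$ be the centraliser in $B$ of the chief factor, and let bars denote images in $B/C$. Then $\bar B$ has a minimal normal subgroup $\bar U=T_1\times\dots\times T_k\cong T^k$, and $\bar B\le\mathrm{Aut}(\bar U)$. Let $U$ be the full preimage of $\bar U$ in $B$. Put $D=\bar G\cap\bar U$ and $F_i=\bar G\cap T_i$.

The index $|\bar U:D|=|\bar G\bar U:\bar G|$ is a power of 2. So is $|T_i:F_i|=|DT_i:D|$. Since $F_i$ is subnormal in $\bar G$, it is tame and differs from $T_i$. The groups $\mathrm{Alt}(2^m-1)$ with $m\geq3$ are not tame. By Theorem G, therefore, $T\cong\mathrm{PSL}_2(r)$ for a Mersenne prime $r\ge7$, and $F_i$ is a Sylow $r$-normaliser. The projection of $D$ to $T_i$ normalises $F_i$, so $D=F_1\times\dots\times F_k$. In particular $|D|$ is odd.

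Let $P=B_e$. Since $\bar B=\bar G\bar P$,
$$|\bar P|\ge|\bar B:\bar G|\ge|\bar U:D|=(r+1)^k\ge2^{3k}.$$
The 2-part of $|\mathrm{Out}(\bar U)|=2^kk!$ is at most $2^{2k-1}$. Hence $\bar P\cap\bar U\ne1$. In other words, $Q=U_e$ has nontrivial image $\bar Q$.

Apply Lemma 3.1 to $U$, and let $W=NQ\trianglelefteq B$ be the resulting subgroup. It satisfies (1). As $\bar W\neq1$ and $\bar U$ is minimal normal, $\bar U=\bar W=\bar N\bar Q$. Since $\bar N\le D$ and $|D|$ is odd, we get $\bar N=D$, and $\bar Q$ is a Sylow 2-subgroup of $\bar U$.

The group $GW=GQ$ has vertex stabiliser $Q$. Put $M=GW\cap C$ and $L=G\cap C$. If $gq\in M$ with $g\in G$ and $q\in Q$, then $\bar g=\bar q^{-1}\in D\cap\bar Q=1$. So $M=LM_e$, which is (2).

Consequently the orbits of $M$ are the cosets of $L$. The group $GW/M\cong\bar G\bar U$ acts on these cosets with point stabiliser $\bar Q$. This action is faithful, because $\bar U$ has no nontrivial normal 2-subgroup. By (F4), we may apply Lemma 4.1 to this group acting on $\mathrm{Cay}(G/L,SL/L)$. We obtain $r=7$ and (II), and (3) follows. ∎

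**Proof of Theorem 1.** Sufficiency is Corollary 2.2. Suppose $\Gamma$ is non-CCA. If $A$ is tame, Proposition 3.2 gives (I). Otherwise $A$ has a composition factor with an element of order 4. This factor is nonabelian and is not a composition factor of $G$, so Proposition 4.2 gives (II). The last assertion of the theorem also follows from Proposition 4.2 with $B=A$. ∎

## 5. Proof of Theorem 2

In this section $4\nmid|G|$. So every $(G,S)$ is admissible, and the elements of odd order in $G$ form a subgroup. The following lemma is standard.

**Lemma 5.1.** *If an elementary abelian 2-group $Q$ acts on a group $X$ of odd order, then $X$ is generated by the elements that each member of $Q$ fixes or inverts.*

*Proof.* Suppose first that $Q=\langle\tau\rangle$. For $x\in X$, the element $w=x^{-1}\tau(x)$ is inverted by $\tau$. So is its square root $v\in\langle w\rangle$, and $xv$ is fixed by $\tau$. Thus $x=(xv)v^{-1}$ is a product of elements of the required kind.

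If $Q$ is noncyclic, then $X=\langle C_X(q):e\ne q\in Q\rangle$ [4, Theorem 6.2.4]. Apply induction to the action of $Q/\langle q\rangle$ on $C_X(q)$. ∎

### Sufficiency of (a)

The set $J$ is $H$-invariant, and it generates $N$ by Lemma 5.1. So $S_a$ generates $G$, and it is clearly inverse-closed. Choose $\tau\in Q$ not centralised by $H$. Then (I) holds for every inverse-closed generating set $S\subseteq S_a$.

### Sufficiency of (b)

Let bars denote images modulo $O$. Write $\bar E=T_1\times\dots\times T_k$ and $D=G\cap E$. Then $\bar D=F_1\times\dots\times F_k$, with $F_i\le T_i$ of order 21. So $|D|$ is odd and $E=DP$. By the Frattini argument $B=GE=GP$. Also $G\cap P=1$.

The subgroup $P$ contains no nontrivial normal subgroup of $B$, since it embeds in $\bar E$, which has no nontrivial normal 2-subgroup. Identifying the coset $gP$ with $g\in G$, we obtain $G\le B\le\mathrm{Sym}(G)$ with $B_e=P$. The subgroup $G$ is not normal in $B$, because $\bar D$ is not normal in $\bar E$. By (F3), $S_b$ is exactly the set of colours preserved by $B$, so it is inverse-closed. It remains to prove that $G^*=\langle S_b\rangle$ equals $G$.

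*Claim. Let $\Phi(P)\le P_0\le P$, where $\Phi(P)$ is the Frattini subgroup. Suppose $X\le G$ has odd order and normalises $P_0$, and that $P$ normalises $XP_0$. Then $X\le G^*$.*

Indeed, $P/P_0$ is elementary abelian and acts on $XP_0/P_0\cong X$. By Lemma 5.1, $X$ is generated by elements $x$ such that $pxp^{-1}\in xP_0\cup x^{-1}P_0$ for all $p\in P$. These elements lie in $S_b$, which proves the claim.

Write $P=P_1\times\dots\times P_k$ with $\bar P_i\le T_i$. Let $z_i$ be the central involution of $P_i$, and let $V_i,V_i'$ be its two four-groups. Put $V=V_1\times\dots\times V_k$ and $X=N_D(V)$. Then $N_E(V)=XP$.

By the Frattini argument, $N_E(V)$ maps onto $N_{\bar E}(\bar V)\cong\mathrm{Sym}(4)^k$, with kernel of odd order. So $N_E(V)/V$ has a normal subgroup of odd order with quotient $\mathrm{Sym}(3)^k$. It therefore has a normal 2-complement, which must be $XV/V$. The claim gives $X\le G^*$. Moreover $\bar X=\prod_iN_{F_i}(\bar V_i)\cong\mathbb Z_3^k$.

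The same argument applies to $V'=\prod_iV_i'$. The statement $(**)$, whose proof used only $T_i=F_iQ_i$, shows that the two resulting subgroups $\mathbb Z_3^k$ generate $\bar D$. Hence $D\le G^*O$.

Next we show that $O\le G^*$. The claim, with $P_0=\Phi(P)=\langle z_1,\dots,z_k\rangle$, gives $C_O(\Phi(P))\le G^*$. By Lemma 5.1, $O$ is generated by elements $y$ with $|V:C_V(y)|\le2$. Such an element centralises an involution $v_i\in V_i$ for each $i$. Since $X$ rotates the four-groups $V_i$ independently, some $x\in X$ satisfies $xv_ix^{-1}=z_i$ for all $i$. Then $xyx^{-1}\in C_O(\Phi(P))$, so $y\in G^*$.

Thus $D\le G^*$. Finally, the Frattini argument gives $B=EN_B(P)=DN_B(P)$, so $G=DN_G(P)$. Since $N_G(P)\subseteq S_b$, we conclude that $G^*=G$.

### Necessity

Let $\Gamma=\mathrm{Cay}(G,S)$ be connected and non-CCA.

*Case 1: (I) holds.* Replace $N$ by the subgroup generated by the $H$-conjugates of the elements $s_o$ with $s\in S\setminus H$. This subgroup has odd order, is $\tau$-invariant, is normal in $G$, and still satisfies $G=NH$. The non-affine map $\tilde\tau$ is unchanged. So by Lemma 2.1, the restriction of $\tau$ is still not centralised by $H$.

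Let $Q\le\mathrm{Aut}(N)$ be generated by the $H$-conjugates of $\tau$. Each element of $Q$ fixes $N\cap H$ pointwise, and fixes or inverts each defining generator of $N$. Hence $Q$ is an elementary abelian 2-group, (a) holds, and $S\subseteq S_a$.

*Case 2: (I) fails.* By Proposition 3.2, $A$ is not tame. Choose a minimal non-tame group $B$ with $G\le B\le A$, and take $W,M,N$ from Proposition 4.2. By minimality $B=GW=GW_e$. So $P:=B_e$ equals $W_e$. As $|N|$ is odd, $P$ is a Sylow 2-subgroup of $W$.

The group $GM/M$ is tame and $B/M$ is not, so $GM\ne B$. By minimality $GM$ is tame, and Proposition 3.2 gives $G\trianglelefteq GM$. Thus $Z=M_e$ consists of automorphisms of the group $G$. The derived subgroup $P'$ fixes the generating set $S$ pointwise, so
$$Z\cap P'=1 .$$
Since $Z\trianglelefteq P$, it follows that $[Z,P]=1$.

Put $O=N\cap M=G\cap W\cap M$. Proposition 4.2(2) gives $W\cap M=OZ$, and $Z$ normalises $O$. So $O$ is the normal 2-complement of $W\cap M$, and hence $O\trianglelefteq B$. Also $[Z,N]\le G\cap W\cap M=O$. Let bars denote images modulo $O$. Then $\bar Z$ is central in $\bar W$, and $\bar W/\bar Z\cong\mathrm{PSL}_2(7)^k$.

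The transfer $\bar W\to\bar P/\bar P'$ sends $z\in\bar Z$ to $z^{|\bar W:\bar P|}\bar P'$. The exponent is odd and $\bar Z\cap\bar P'=1$, so the transfer is injective on $\bar Z$. Hence $\bar Z\cap\bar W'=1$, and $\bar W=\bar Z\times\bar W'$.

Let $E\trianglelefteq B$ be the preimage of $\bar W'$. Then $E/O\cong\mathrm{PSL}_2(7)^k$. Since $|W:E|$ is a power of 2, we have $N\le E$, and so $E=NE_e$. The group $GE=GE_e$ is not tame, so it equals $B$. Therefore $E_e=P$, $E=W$ and $Z=1$.

By Proposition 4.2(3), $\bar G\cap\bar E=\bar N$ equals $N_{\bar E}(R)$ for a Sylow 7-subgroup $R$ of $\bar E$. Since $R$ is characteristic in $\bar N$, the group $\bar G$ normalises $R$. Since $\bar B=\bar G\bar E$, Dedekind's law gives $\bar G=N_{\bar B}(R)$. Thus (b) holds, and $S\subseteq S_b$ by (F3). ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Lemma 6.1.** *Let $O$ be a normal subgroup of odd order in a group $X$. Let $Q\le X$ be an elementary abelian 2-group, and let $g\in N_X(Q)$. If $[Q,g]$ does not centralise $O$, then $O\langle g\rangle$ has a semi-wreathed section.*

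*Proof.* By coprime action, $[Q,g]$ acts nontrivially on some chief factor of $X$ inside $O$. Passing to a quotient, we may assume this factor is a minimal normal subgroup. It is an elementary abelian $p$-group with $p$ odd. So it is the direct sum of the eigenspaces $Y_\chi$ for the characters $\chi:Q\to\{\pm1\}$, and $g$ permutes these eigenspaces.

Some $\chi$ with $Y_\chi\ne0$ is nontrivial on $[Q,g]$, and is therefore moved by $g$. Let $Y$ be the sum of the eigenspaces in the $\langle g\rangle$-orbit of $Y_\chi$. Then $C_Y(Q)=1$. An element $y\in Y\cap\langle g\rangle$ normalises $Q$, so $[y,Q]\le Y\cap Q=1$, and hence $y=e$. Thus $Y\langle g\rangle/C_{\langle g\rangle}(Y)$ is semi-wreathed. ∎

**Proof of Theorem 3.** Graphs of Heawood type are non-CCA by Corollary 2.2. Conversely, let $\Gamma$ be non-CCA, and apply Theorem 2.

Suppose (a) holds. The maps $\tilde q:nh\mapsto q(n)h$, for $q\in Q$, form a copy of $Q$ in $\mathrm{Sym}(G)$. This copy normalises $N$, induces $Q$ on it, and is normalised but not centralised by $H$. Lemma 6.1 then gives a semi-wreathed section of $G$, a contradiction.

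So (b) holds with $S\subseteq S_b$, and thus $B\le A$. We use the notation from the proof of sufficiency of (b). Choose $g\in X$ whose image in $\bar X\cong\mathbb Z_3^k$ has every coordinate nontrivial. Then $[V,g]=V$, so $V$ centralises $O$ by Lemma 6.1.

The normal subgroup $C_E(O)$ contains $V$, so it maps onto $\bar E$. It is therefore a central extension of $\mathrm{PSL}_2(7)^k$ by $Z(O)$, which has odd order. The Schur multiplier of $\mathrm{PSL}_2(7)^k$ is a 2-group. Hence
$$E=O\times U,\qquad U=C_E(O)'\trianglelefteq B .$$
Identify $U$ with $\bar E=T_1\times\dots\times T_k$. Then $U_e=P$ and $G\cap U=F_1\times\dots\times F_k$. By Lemma 4.1, $G=(F_1\times\dots\times F_k)\rtimes H$ with $H=N_G(P)$.

Suppose some $h\in H$ does not normalise $T_1$. Let $Y$ be the product of the Sylow 7-subgroups of those $F_i$ that lie in the $\langle h\rangle$-orbit of $F_1$. Then $Y\langle h\rangle/C_{\langle h\rangle}(Y)$ is semi-wreathed, a contradiction. So $T_1$ is normal in $B=UH$. Lemma 4.1, applied to $T_1$, shows that $\Gamma$ is of Heawood type of rank 1.

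In particular, if $G$ is non-CCA then it has a normal subgroup $F\cong F_{21}$. Conversely, given such an $F$, choose a Heawood set $\Sigma\subset F$ and let $H$ be its stabiliser in $G$ under conjugation. Since $F$ is regular on its Heawood sets, $G=F\rtimes H$. So $\mathrm{Cay}(G,\Sigma\cup H)$ is of Heawood type, and $G$ is non-CCA.

Finally, let $|G|$ be odd and let $\Gamma$ be non-CCA, with $G=F\rtimes H$ and Heawood set $\Sigma$. The stabiliser of $\Sigma$ in $\mathrm{Aut}(F)$ has order 2, so $H$ centralises $F$. We have $S\subseteq\Sigma\cup H$. Since $S$ is inverse-closed and generates $F\times H$, it contains $\Sigma$. Hence $\Gamma=\Lambda\,\square\,\mathrm{Cay}(H,S\cap H)$. Induction on $|G|$ gives the stated decomposition.

If $S\subseteq G_1\cup G_2$ generates $G_1\times G_2$, then the cosets of $G_i$ are the components of the subgraph with colours in $G_i$. Colour-preserving automorphisms permute these cosets, so they act coordinatewise. This gives the formula for $\mathrm{Aut}_c(\Gamma)$. ∎

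**Proof of Corollary 4.** Let $G=(Y\rtimes\langle g\rangle)\times C$, where the first factor is semi-wreathed with $Y=Y_1\oplus\dots\oplus Y_m$, and $C$ is cyclic. Put $H=\langle g\rangle\times C$ and $S=H\cup Y_1\cup\dots\cup Y_m$. Let $\tau\in\mathrm{Aut}(Y)$ negate $Y_1$ and fix the other summands. By Lemma 2.1, $\mathrm{Cay}(G,S)$ is non-CCA.

Suppose $G$ has a normal subgroup $F\cong F_{21}$, and let $c\in F$ have order 3. Then $F'\le G'\le Y$, so $[Y,c]=F\cap Y=F'$ has dimension 1. But $c$ acts on $Y$ as a power of $g$. If it fixes every summand, then $\dim[Y,c]$ is a multiple of $m\geq2$. Otherwise it permutes the summands in 3-cycles, and $\dim[Y,c]\ge2$. Both cases are contradictions, so $G$ has no normal subgroup $F_{21}$.

Taking $C=1$ proves the first assertion. If $4\nmid n$ and $p^qq\mid n$, then $p$ is odd, and the group $(\mathbb Z_p\wr\mathbb Z_q)\times\mathbb Z_{n/(p^qq)}$ shows that (1) fails.

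Conversely, the order of a semi-wreathed group is divisible by $p^mm$ for some prime $p$. So it is divisible by $p^qq$ for each prime $q\mid m$. Thus (2) implies that no group of order $n$ has a semi-wreathed section, and Theorem 3 gives (1). ∎

## 7. Examples and limits

**Simple groups.** Let $G$ be nonabelian simple. Then (II) is impossible. So is (I): either $N=1$, or $N=G$ and $\tau$ fixes $H$ pointwise, and in both cases $\tau$ commutes with conjugation by $H$. Theorem 1 therefore recovers the result of [9] that such a group is CCA if it has no element of order four.

**Case (b) does not reduce to (a) or to graphs of Heawood type.** By Theorem 2, whenever $\mathrm{PSL}_2(7)$ acts on a group $O$ of odd order, the subgroup $O\rtimes F_{21}$ is non-CCA.

For example, $-7$ is a square modulo 11, so $\mathrm{PSL}_2(7)\le\mathrm{GL}_3(11)$. Hence $G=\mathbb Z_{11}^3\rtimes F_{21}$ is non-CCA. Elements of order 7 act irreducibly on $O=\mathbb Z_{11}^3$, so the normal subgroups of $G$ are $1$, $O$, $O\rtimes\mathbb Z_7$ and $G$. None is a nontrivial direct power of $F_{21}$, so $G$ has no graph of Heawood type.

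Nor does $G$ satisfy (a). That would require $|Q|\ge4$ and $N\ne1,G$. If $N=O$, an element of order 7 in $H$ preserves each of the at most three eigenspaces of $Q$, so $Q\le\{\pm1\}$. If $N=O\rtimes\mathbb Z_7$, then $\mathrm{Aut}(N)\cong\mathrm{A\Gamma L}_1(11^3)$, whose order is not divisible by 4.

**Both parts of admissibility are needed in Theorem 1.** The quaternion group is tame, and its Cayley graph with $S=\{\pm i,\pm j\}$ is non-CCA [6, Example 2.2]. It satisfies neither (I) nor (II).

For tameness, let $G=\mathrm{GL}_3(2)$ be a point stabiliser in $B=\mathrm{AGL}_3(2)$. The group $B$ contains a subgroup $T\cong\mathrm{PSL}_2(7)$ that is transitive on the eight points. Let $P$ be a Sylow 2-subgroup of $T$. Then $F=G\cap T\cong F_{21}$, $B=GP$ and $G\cap P=1$. So $B$ acts faithfully on $G$ with stabiliser $P$.

As in Lemma 4.1, (F3) shows that $B$ preserves the colours of a Heawood set $\Sigma\subset F$. Since $P$ is not a Sylow 2-subgroup of $B$, and $N_B(P)=N_G(P)P$, some involution $u\in G$ normalises $P$. Then $B$ also preserves the colour $u$. As $F$ is maximal in $G$, the set $\Sigma\cup\{u\}$ generates $G$. Since $G$ is not normal in $B$, the resulting graph is non-CCA. Its generators have orders 2 and 3, but it satisfies neither (I) nor (II), because $G$ is simple.

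We do not classify non-CCA graphs beyond the admissible case.
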